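\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill$\Box$\bigskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{\textbf{A Short Proof that Large Books are $\boldsymbol{p}$-Good}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $B_{q}^{(r)}=K_{r}+qK_{1}$. Nikiforov and Rousseau showed that
\[
r(K_{p+1},B_{q}^{(r)})=p(q+r-1)+1
\]
whenever $p,r\geq2$ are fixed and $q$ is large. We derive this formula from one application of Ramsey's theorem, a union bound and an averaging step.
\end{abstract}

Keywords: Ramsey goodness; generalized books; neighborhood unions

\section{Introduction}

Burr and Erd\H{o}s \cite{BE} call a connected graph $H$ \emph{$p$-good} when $r(K_p,H)$ equals $(p-1)(|V(H)|-1)+1$. Nikiforov and Rousseau \cite{NR} used the regularity lemma and a stability theorem to show that the book $B_q^{(r)}=K_r+qK_1$ is $p$-good for large $q$. In this note we give an elementary proof of their theorem. It consists of Theorem~\ref{embed}, Lemma~\ref{ramsey} and the short deduction of Theorem~\ref{main}.

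The simplest earlier proof known to us is due to Fox, He and Wigderson \cite{FHW}, who build an induced complete multipartite graph class by class. For each new class they split the vertices by a degree threshold, estimate the size of a book among the vertices of low degree, group the remaining vertices by their neighborhoods, and apply Ramsey's theorem to one group. A separate argument then finds the book.

We keep their plan of adding classes while the old ones shrink, which goes back to Erd\H{o}s and Stone \cite{ESt}, but we need none of those four operations. Ramsey's theorem is applied once, and independent sets play no part afterwards. The union bound with which both \cite{NR} and \cite{FHW} finish turns out to drive every step of the construction, provided the vertices are added one at a time. (Blowups are also built vertex by vertex, for another purpose, in \cite{FWZ}.)

An equivalent form of the theorem, stated for unions of neighborhoods of independent sets, appeared in 1989 in a paper of Alon, Faudree and F\"uredi \cite{AFF}. We have not had their proof at hand, so individual steps below may have counterparts there.

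Throughout, $G$ is a graph with vertex set $[n]=\{1,\ldots,n\}$, and subgraphs need not be induced. We write $+$ for the join and $K_s(u)$ for the complete $s$-partite graph with classes of size $u$; the graph $K_0(u)$ has no vertices. The Ramsey number $r(H_1,H_2)$ is the smallest $n$ for which $H_1\subset G$ or $H_2\subset\overline{G}$ always holds.

\section{Multipartite subgraphs of graphs with large neighborhoods}

A \emph{non-neighbor} of a set $T$ is a vertex, inside or outside $T$, that is adjacent to no vertex of $T$. Let $m_t(G)$ be the largest number of non-neighbors of a $t$-set in $G$. Say that a vertex \emph{sees} a copy of $K_s(t)$ if it has a neighbor in each of its $s$ classes. Each class rules out at most $m_t(G)$ vertices, so
\begin{equation}
\text{every $K_s(t)$ in $G$ is seen by at least $n-s\,m_t(G)$ vertices.}
\label{see}
\end{equation}

For $t=1$ the following theorem is the minimum degree form of the Erd\H{o}s--Stone theorem.

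\begin{theorem}
\label{embed}
Fix integers $s,k\geq0$ and $c,t,u\geq1$. If $n$ is sufficiently large and $n-s\,m_t(G)\geq n/c$, then $G$ contains $K_s(u)+kK_1$.
\end{theorem}

\begin{proof}
We use induction on $s$, and for given $s$ on $k$, treating all $u$ at once. The case $s=0$ is trivial. For $s\geq1$, the case $k=0$ follows from the assertion for $s-1$, since $K_s(u)=K_{s-1}(u)+uK_1$.

To pass from $k$ to $k+1$, take a copy of $K_s(2ctu)+kK_1$ in $G$, and let $Y$ be its class of $k$ vertices. Cut the $K_s(2ctu)$ into $2cu$ disjoint copies of $K_s(t)$. By (\ref{see}), each copy is seen by at least $n/c-k\geq n/(2c)$ vertices outside $Y$. By averaging, some vertex $y\notin Y$ sees at least $u$ of the copies, and so has at least $u$ neighbors in each of the $s$ large classes. Reduce each of these classes to $u$ neighbors of $y$, and add $y$ to $Y$. This gives $K_s(u)+(k+1)K_1$.
\end{proof}

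\section{Ramsey numbers $r(K_{p+1},B_q^{(r)})$ for large $q$}

Books enter only through the next observation.

\begin{lemma}
\label{ramsey}
If $B_q^{(r)}\not\subset\overline{G}$, then every independent $r$-set of $G$ has at most $q+r-1$ non-neighbors. If also $H\not\subset G$ and $t=r(H,K_r)\leq n$, then $m_t(G)\leq q+r-1$.
\end{lemma}

\begin{proof}
An independent $r$-set and $q$ non-neighbors outside it would form a $B_q^{(r)}$ in $\overline{G}$. For the second assertion, every $t$-set $T$ contains an independent $r$-set $S$, and each non-neighbor of $T$ is a non-neighbor of $S$.
\end{proof}

We can now prove the theorem of Nikiforov and Rousseau.

\begin{theorem}
\label{main}
Let $p\geq2$ and $r\geq2$. If $q$ is sufficiently large, then
\[
r(K_{p+1},B_q^{(r)})=p(q+r-1)+1.
\]
\end{theorem}

\begin{proof}
Put $m=q+r-1$. The graph $K_p(m)$ is $K_{p+1}$-free, and the components of its complement are too small to contain $B_q^{(r)}$. This gives the lower bound.

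Suppose that $n=pm+1$, $K_{p+1}\not\subset G$ and $B_q^{(r)}\not\subset\overline{G}$. With $t=r(K_{p+1},K_r)$, Lemma~\ref{ramsey} gives $m_t(G)\leq m$. Since $n-(p-1)m>n/p$, Theorem~\ref{embed} with $s=p-1$, $c=p$ and $k=u=t$ yields a $K_p(t)$ in $G$. Since $n-pm=1$, some vertex sees this $K_p(t)$, by (\ref{see}). That vertex and one of its neighbors from each class form a $K_{p+1}$, a contradiction.
\end{proof}

The proof is complete, and the rest of the note contains two supplements. First, the asymptotic result of \cite{NR} for other forbidden graphs follows in the same way.

\begin{theorem}
If $r\geq2$ and a graph $H$ of chromatic number $p+1\geq2$ are fixed, then $r(H,B_q^{(r)})=pq+o(q)$.
\end{theorem}

\begin{proof}
The lower bound again comes from $K_p(q+r-1)$. Fix $c\geq2$, let $q$ be large, and suppose that $(1-1/c)n\geq p(q+r-1)$, $H\not\subset G$ and $B_q^{(r)}\not\subset\overline{G}$. Lemma~\ref{ramsey} and Theorem~\ref{embed} with $s=p$ show that $G$ contains $K_{p+1}(|V(H)|)$, and hence $H$, a contradiction. As $c$ is arbitrary, the upper bound follows.
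\end{proof}

\section{The growth of $q$}

Nikiforov and Rousseau \cite{NR} asked how large $q$ must be in Theorem~\ref{main}, and showed that no polynomial in $p$ suffices. The induction above leads to a tower of exponentials whose height grows with $p$, whereas \cite{FHW} requires only $q+r\geq2^{r^{10(p+1)}}$. If an explicit bound is wanted, Theorem~\ref{embed} can be replaced by a short count of cliques, in the spirit of supersaturation \cite{ESi}. The resulting bound has the same shape as that of \cite{FHW} and is somewhat smaller.

The following lemma combines two arguments of Erd\H{o}s, his count of independent sets \cite{E62} and his method for finding complete partite hypergraphs \cite{E64}.

\begin{lemma}
\label{box}
Let $p,r\geq2$, $s\geq1$, $0<\delta\leq1$ and $t=r(K_{p+1},K_r)$. If $G$ is $K_{p+1}$-free and $n\geq(t^2/\delta)^{r^{s-1}}$, then every $F\subset[n]^s$ with $|F|\geq\delta n^s$ contains a product $A_1\times\cdots\times A_s$ of independent $r$-sets.
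\end{lemma}

\begin{proof}
Note that $\delta n\geq t^2$, which settles the case $s=1$. Let $s>1$. Counting over its $t$-subsets shows that a set of $d\geq t$ vertices contains at least $\binom{d}{r}/\binom{t}{r}\geq(d/t)^r$ independent $r$-sets. The lower bound $(d/t)^r-1$ therefore holds for every $d\geq0$.

For $x\in[n]^{s-1}$ let $F_x=\{v:(x,v)\in F\}$. By convexity, the average number of independent $r$-sets in $F_x$ is at least
\[
(\delta n/t)^r-1\geq\tfrac12(\delta n/t)^r.
\]
There are at most $n^r/2$ sets of size $r$, so some independent $r$-set $A_s$ lies in $F_x$ for at least $\delta' n^{s-1}$ choices of $x$, where $\delta'=(\delta/t)^r$. Since $t^2/\delta'\leq(t^2/\delta)^r$, the induction hypothesis applies to the set of these $x$ and supplies $A_1,\ldots,A_{s-1}$.
\end{proof}

\begin{theorem}
The formula of Theorem~\ref{main} holds whenever $q\geq r^{3p^2r^{p-1}}$.
\end{theorem}

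\begin{proof}
Let $m$, $n$, $t$ and $G$ be as in the proof of Theorem~\ref{main}, and put $\varepsilon=1/(2pr^{p-1})$. Write $k_s$ for the number of ordered $s$-cliques of $G$, and take the largest $s$ with $k_s\geq(\varepsilon n)^s$; thus $1\leq s\leq p$. Since $k_{s+1}<(\varepsilon n)^{s+1}$, fewer than $(\varepsilon n)^s/2$ ordered $s$-cliques have $2\varepsilon n$ or more common neighbors. The other ordered $s$-cliques form a set $F$ with $|F|\geq\delta n^s$, where $\delta=\varepsilon^p/2$.

The Erd\H{o}s--Szekeres bound \cite{ESz} gives $t\leq\binom{p+r-1}{p}\leq r^p$. Also $1/\varepsilon\leq r^{2p-1}$, so $t^2/\delta\leq r^{2p^2+p+1}\leq r^{3p^2}$. By Lemma~\ref{box}, $F$ contains a product $A_1\times\cdots\times A_s$ of independent $r$-sets.

By Lemma~\ref{ramsey}, at least $n-sm$ vertices have a neighbor in every $A_i$. Each of them is a common neighbor of one of the $r^s$ cliques in the product. If $s=p$, this gives a $K_{p+1}$. If $s<p$, it gives
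\[
n/p<n-sm<2\varepsilon nr^s\leq n/p.
\]
Both cases are impossible.
\end{proof}

\end{document}
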